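\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Uniform resummation of the Lyapunov exponent in a one-dimensional alloy with arbitrary impurity spacing: Anomalies and band edges of a L\'evy glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a chain with identical weak impurities at independent random distances. Its Lyapunov exponent is known to fourth order in the impurity strength, but that expansion diverges at band edges, gaps and anomalous energies. We replace it by one explicit continued fraction, and prove a bound on the relative error that holds across these singular regions. No moment of the spacing distribution is assumed to exist. At regular energies the fraction reproduces the fourth-order result, which we also extend to all orders with a controlled remainder. Two consequences follow. The Kappus-Wegner anomaly survives at weak disorder if and only if the spacing has finite variance. In a L\'evy glass with exponent $1<\alpha<2$ its relative depth falls as $\lambda^{2-\alpha}$ with the impurity strength $\lambda$. At the displaced band edge of the same system the Lyapunov exponent scales as $\lambda^{\alpha/(\alpha+1)}$, with a prefactor that we find in closed form.
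\end{abstract}
\maketitle

\section{Introduction}

Electrons in a wire, vibrations of an atomic chain and light in a stack of layers are all localized by disorder. The decay length is the inverse of the Lyapunov exponent $\gamma$, and it is sensitive to correlations in the medium. L\'evy glasses \cite{barthelemy} are an extreme case, because their scatterers are separated by voids with a power-law distribution of sizes.

A one-dimensional model of such a material, with identical impurities at independent random distances, was treated to second order in Refs.~\cite{zakeri,herrera}. Sepehrinia \cite{sep} obtained $\gamma$ to fourth order for any spacing distribution. His coefficients diverge at band edges, at gaps inside the band and at a set of anomalous energies. These divergences locate the singular regions but do not determine $\gamma$ there. The same limitation affects the recursive scattering expansion of Ref.~\cite{culver} and the recent fourth-order formula for general point patterns \cite{yuan}.

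For uncorrelated potentials the band center and the band edge were resolved by Kappus and Wegner \cite{kw} and by Derrida and Gardner \cite{dg}. Tessieri, Herrera-Gonz\'alez and Izrailev \cite{thi} extended the band-center calculation to short-range correlations. Sadel and Schulz-Baldes \cite{ssb} gave rigorous results in both regions for sufficiently mixing potentials. These works use a separate scaling limit in each region and need summable correlations. This excludes a L\'evy glass with $\alpha\le2$.

Here we give one formula that covers the regular energies, the anomalies, the gaps and the displaced band edges for every spacing distribution (Theorem 1). We also obtain all orders of the expansion at fixed energy, anomalous energies included (Theorem 2). We then use the formula to find the scaling laws at the edges (Theorem 3) and at the anomalies (Theorem 4). All results are analytical.

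\section{Model}

The wave function obeys
\begin{equation}
\Psi_{n+1}+\Psi_{n-1}+\lambda U_n\Psi_n=E\Psi_n ,
\end{equation}
with $U_n=U$ on impurities and $U_n=0$ elsewhere. The distances $s\ge1$ between neighboring impurities are independent. Their distribution $p(s)$ allows at least two values and is otherwise arbitrary. We take $E=2\cos k$ with $0<k<\pi$, and define
\begin{equation}
\e=\frac{\lambda U}{2\sin k},\qquad x=-i\e,\qquad
a(\theta)=\sum_s p(s)e^{-2i\theta s},\qquad Z(\theta)=\frac{1-a(\theta)}{1+a(\theta)} .
\end{equation}
We write $a_n=a(nk)$ and $Z_n=Z(nk)$. The average $a_n$ is called $\mathcal A_{2n}$ in Ref.~\cite{sep}. Positive constants $c,C$ depend only on $p$ and may change from line to line.

\subsection{Gap points and transparent points}

Let $s_0$ be the greatest common divisor of the allowed spacings, and $d$ that of their differences. Then $a(k)=1$ exactly on $\pi\mathbb Z/s_0$. We call these wave numbers gap points; they include the band edges. Likewise $|a(k)|=1$ exactly on $\pi\mathbb Z/d$. The members of this set that are not gap points are the transparent points. Let $\delta$ and $\delta_t$ be the distances from $k$ to the gap points and to the transparent points, with $\delta_t=\infty$ if there are none. Put $\delta_0=\min(\delta,\delta_t)$.

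We need two inequalities:
\begin{align}
&4\re Z(\theta)\ge 1-|a(\theta)|^2\ge c\,\dist(\theta,\pi\mathbb Z/d)^2, \label{A}\\
&|Z(\theta)|^2\le C\re Z(\theta)\quad\text{if $\theta$ is close enough to a gap point.} \label{B}
\end{align}
For Eq.~(\ref{A}), write $1-|a|^2=2\sum p(s)p(s')\sin^2\theta(s-s')$. Since $d$ is an integer combination of finitely many differences $s-s'$, this sum is at least $c\sin^2\theta d$.

For Eq.~(\ref{B}), note that $|Z|^2/\re Z=|1-a|^2/(1-|a|^2)$. Fix an allowed spacing $s_1$ and let $w=e^{-2i\theta s_1}$. Then $p(s_1)|w-a|^2\le1-|a|^2$. Near a gap point Eq.~(\ref{A}) also gives $|1-w|^2\le C(1-|a|^2)$, and Eq.~(\ref{B}) follows. By continuity it applies whenever $|Z|$ is small enough.

\subsection{Lyapunov exponent}

Introduce the amplitudes $\phi=\Psi_{n+1}-e^{-ik}\Psi_n$ and $\chi=\Psi_{n+1}-e^{ik}\Psi_n$. Propagation over a distance $s$ multiplies them by $e^{iks}$ and $e^{-iks}$. The impurity at the end subtracts $x(\phi-\chi)$ from both. These steps conserve $|\phi|^2-|\chi|^2$.

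In terms of $z=\chi/\phi$, propagation is the rotation $z\to e^{-2iks}z$. An impurity gives $z\to P_1(z)$ and $\phi\to T_1(z)\phi$, where
\begin{equation}
T_\tau(z)=1-\tau x(1-z),\qquad P_\tau(z)=1-\frac{1-z}{T_\tau(z)} .
\end{equation}
The maps $P_\tau$ preserve the unit disk and form a flow:
\begin{equation}\label{flow}
\partial_\tau P_\tau=-x(1-P_\tau)^2,\qquad \partial_\tau\log T_\tau=-x(1-P_\tau).
\end{equation}

Start with $\phi=1$, $\chi=0$, and let $z_j$ be the value of $z$ just before the $j$th impurity. The norm of the transfer matrix lies between $|\phi|$ and $2|\phi|$. Its growth rate per impurity exists almost surely \cite{fk}. This rate $\Lambda$ and the rate $\gamma$ per site are
\begin{equation}\label{gam}
\Lambda=\lim_{\mathcal N\to\infty}\frac1{\mathcal N}\sum_{j\le\mathcal N}\av{\log|T_1(z_j)|},
\qquad \gamma=\frac{\Lambda}{\av s}.
\end{equation}
The second relation is the law of large numbers, and it gives $\gamma=0$ when $\av s=\infty$.

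Average the distributions of $z_1,\dots,z_{\mathcal N}$ and take a weak limit along a subsequence. The limit is a stationary distribution on the closed disk. Denote by $\av f_\tau$ the average of $f(P_\tau(z))$ over it. The moments before and after an impurity, $\mu_n=\av{z^n}_0$ and $y_n=\av{z^n}_1$, satisfy
\begin{equation}\label{stat}
\mu_n=a_ny_n,\qquad \Lambda=\re\Gamma,\qquad \Gamma\equiv\av{\log T_1}_0 .
\end{equation}

They also obey
\begin{equation}\label{sum}
\sum_{n\ge1}(1-|a_n|^2)\frac{|y_n|^2}{n}\le2\Lambda .
\end{equation}
To prove this, let $I(z)=\sum_n|\av{z^n}|^2/n=-\av{\log|1-z\bar z'|}$, where $z'$ is an independent copy of $z$. This is finite for each $z_j$. The identity
\[
1-P_1(z)\overline{P_1(z')}=\frac{1-z\bar z'}{T_1(z)\overline{T_1(z')}}
\]
shows that the $j$th impurity increases $I$ by $2\av{\log|T_1(z_j)|}$. The next rotation decreases $I$ by $\sum_n(1-|a_n|^2)|\av{P_1(z_j)^n}|^2/n$. Since $I$ starts at zero and stays nonnegative, the total decrease cannot exceed the total increase. Convexity and Fatou's lemma then give Eq.~(\ref{sum}).

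\section{Resummed perturbation theory}

By Eq.~(\ref{flow}), the moments change across an impurity at the rate $i\e n\av{z^{n-1}-2z^n+z^{n+1}}_\tau$. Suppose we evaluate this rate on the midpoint values $(\mu_n+y_n)/2$ and treat the rotation exactly. Since $y_n-\mu_n=Z_n(\mu_n+y_n)$, we are led to the recurrence
\begin{equation}\label{rec}
\frac{2Z_n}{n}\,m_n=i\e\,(m_{n-1}-2m_n+m_{n+1}),\qquad 1\le n\le M,
\end{equation}
with $m_0=1$ and $m_{M+1}=0$. As with other three-term recurrences for Fourier moments \cite{risken}, the solution is a continued fraction. Our approximation to $\Gamma$ is $\Omega=i\e(1-m_1)$, that is,
\begin{equation}\label{cf}
\boxed{\ \Omega=i\e-\cfrac{i\e}{\beta_1-\cfrac{1}{\beta_2-\cfrac{1}{\beta_3-\cdots}}},
\qquad \beta_n=2-\frac{2i}{n\e}\,\frac{1-a_n}{1+a_n}\ }
\end{equation}
cut off at $\beta_M$. If some $a_n=-1$, the fraction terminates there and $m_j=0$ for $j\ge n$. The argument so far only motivates this definition. Its justification is our main result.

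\medskip\noindent\textbf{Theorem 1.} \emph{For every spacing distribution there are constants $c,C$ with the following property. Suppose that $\e\ne0$ and}
\[
\delta_t\ge|\e|^{1/7},\qquad \eta\equiv|\e|^{1/2}\Big(1+\frac{|\e|}{\delta}\Big)^4\le c,\qquad M\ge \frac{C}{\delta_0}\log\frac1{|\e|}.
\]
\emph{Then $\re\Omega>0$ and}
\begin{equation}\label{main}
\Big|\frac{\Lambda}{\re\Omega}-1\Big|\le C\eta .
\end{equation}
\emph{If $\delta_0\ge|\e|^{1/7}$, the right-hand side can be replaced by $C|\e|\delta_0^{-7/2}$.}
\medskip

The theorem places no condition on the distance to an anomalous energy. Near a gap point, $\eta\to0$ as soon as $\delta\gg|\e|^{9/8}$. This leaves out an energy window of width $|\lambda|^{9/8}$ at an interior gap point, and of width $|\lambda|^{18/17}$ at $E=\pm2$. Both are much smaller than the gap width and the displacement of the band edge, which are of order $|\lambda|$ when $\av s<\infty$.

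\section{Validity of the resummation}

We now prove Theorem 1. The plan is to express $\Gamma-\Omega$ through the $m_n$, and then to show that the $m_n$ decay exponentially.

\subsection{Flux and error identities}

Define the flux $J_n=\e\im(\bar m_nm_{n+1})$ and the loss $q_n=2|m_n|^2\re Z_n/n\ge0$. We set $q_n=0$ if $n=0$ or $m_n=0$. Multiplying Eq.~(\ref{rec}) by $\bar m_n$ gives $J_{n-1}-J_n=q_n$. Hence
\begin{equation}\label{flux}
J_n=\sum_{j>n}q_j,\qquad J_0=\re\Omega .
\end{equation}
This also shows that Eq.~(\ref{rec}) has a unique solution. Indeed, $m_0=0$ would imply $q_1=0$. Since $\re Z_1>0$, it follows that $m_1=0$, and then all $m_n$ vanish.

For $N\le M-3$ take the polynomial $f(z)=-\sum_{n=1}^Nm_nz^n/n$, and let $\mathcal L=-x(1-z)^2\partial_z$. Collecting powers of $z$ gives
\begin{equation}\label{poisson}
\mathcal Lf-x(1-z)=\Omega+G(z)+x\,(m_Nz^{N+1}-m_{N+1}z^N),
\end{equation}
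where $G=\sum_{n=1}^NG_nz^n$ and
\[
G_n=x(m_{n-1}-2m_n+m_{n+1})=-2Z_nm_n/n .
\]
Apply $\int_0^1d\tau\av{\cdot}_\tau$ to Eq.~(\ref{poisson}). By Eq.~(\ref{flow}), the left side becomes $\av f_1-\av f_0+\Gamma$. Stationarity and the recurrence give
\[
\av f_1-\av f_0=-\sum_n(1-a_n)\frac{y_nm_n}{n}=\frac12\sum_n(1+a_n)y_nG_n=\frac{\av G_0+\av G_1}{2}.
\]
So, apart from the last term of Eq.~(\ref{poisson}), $\Gamma-\Omega$ is exactly the error of the trapezoidal rule for $\int_0^1\av G_\tau d\tau$. That error is at most $\frac1{12}\max_\tau|\av{\mathcal L^2G}_\tau|$.

The polynomial $\mathcal L^2z^n$ contains only the powers $z^j$ with $|j-n|\le2$. The moduli of its coefficients add up to $16\e^2n^2$. Therefore
\begin{equation}\label{err}
|\Lambda-J_0|\le\frac43\e^2\sum_{n\le N}n^2|G_n|H_n+|\e|\big(|m_N|+|m_{N+1}|\big),
\end{equation}
where $H_n\le1$ is the maximum of $|\av{z^j}_\tau|$ over $0\le\tau\le1$, $j\ge0$ and $|j-n|\le2$.

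In each of the two cases below we identify a length $n_*\le C/\delta_0$ such that
\begin{equation}\label{decay}
J_n\le Ce^{-cn/n_*}J_0\qquad(n\le N+1).
\end{equation}
We take $N=\lceil C_1n_*\log(1/|\e|)\rceil$, with $C_1$ so large that $J_{N-2}\le|\e|^{20}J_0$. The constants in Eq.~(\ref{decay}) do not depend on $C_1$ once $\e$ is small enough. We shall also use the first equation of (\ref{rec}) in the form
\begin{equation}\label{first}
|\e|\le2|Z_1m_1|+2|\e m_1|+|\e m_2| .
\end{equation}

\subsection{Away from the gap points}

Let $\delta_0\ge|\e|^{1/7}$ and put $n_*=1/\delta_0$. Then $(N+3)|\e|/\delta_0$ is small.

Call $n$ lossy if $\dist(nk,\pi\mathbb Z/d)\ge\delta_0/2$. The index $1$ is lossy. By the triangle inequality, so are both neighbors of any index that is not lossy. For lossy $n$, Eq.~(\ref{A}) gives
\begin{equation}\label{lossy}
|m_n|^2\le Cnq_n/\delta_0^2 .
\end{equation}
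For any other $n\le N+2$, use the relation $\beta_nm_n=m_{n-1}+m_{n+1}$.
\begin{itemize}
\item If $|\beta_n|\ge1$, then $|m_n|$ is bounded by the sum of its lossy neighbors.
\item If $|\beta_n|<1$, then $n|\e|/2<|Z_n|<3n|\e|/2$. So $Z_n$ is small, and Eq.~(\ref{B}) gives $\re Z_n\ge cn^2\e^2$.
\end{itemize}
Since $n|\e|\le\delta_0$, in every case
\begin{equation}\label{local}
|m_n|^2\le C\,\frac{q_{n-1}+q_n+q_{n+1}}{n\e^2}.
\end{equation}

One of $n$ and $n+1$ is lossy, so Eqs.~(\ref{lossy}) and (\ref{local}) give, for $n\ge2$,
\[
J_{n+2}\le J_n\le|\e m_nm_{n+1}|\le Cn_*(J_{n-2}-J_{n+2}).
\]
Iteration proves Eq.~(\ref{decay}). Hence, for $1\le n\le N+1$,
\begin{equation}\label{mdecay}
|m_n|\le Ce^{-cn/n_*}\sqrt{J_0/(n\e^2)} .
\end{equation}

By Eq.~(\ref{A}), $|Z_1|^2\le C\re Z_1/\delta_0^2$. Equation (\ref{first}) then gives $|\e|\le C\sqrt{J_0}/\delta_0$. In the other direction, $J_0\le|\e m_1|\le C|\e|\sqrt{J_0}/\delta_0$. Thus
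\begin{equation}\label{size}
c\,\e^2\delta_0^2\le J_0\le C\e^2/\delta_0^2 .
\end{equation}
Finally, insert $H_n\le1$ and $|G_n|\le|\e|(|m_{n-1}|+2|m_n|+|m_{n+1}|)$ into Eq.~(\ref{err}):
\[
|\Lambda-J_0|\le C\big(|\e|^3+\e^2n_*^{5/2}\sqrt{J_0}\big)\le C|\e|\delta_0^{-7/2}J_0\le C|\e|^{1/2}J_0 .
\]

\subsection{Near the gap points}

The remaining case is $\delta_0=\delta<|\e|^{1/7}$. Put
\[
K=1+|\e|/\delta,\qquad n_*=1+|\e|^{1/2}/\delta\le K|\e|^{-1/2}.
\]
Then $(N+3)\delta$ is small, so $nk$ is at distance $n\delta$ from a gap point for all $n\le N+3$. Equations (\ref{A}), (\ref{B}) and (\ref{sum}) give
\begin{equation}\label{near}
|m_n|^2\le\frac{Cq_n}{n\delta^2},\qquad |G_n|^2\le\frac{Cq_n}{n},\qquad \sum_{j\le N+2}j|y_j|^2\le\frac{C\Lambda}{\delta^2}.
\end{equation}
Equation (\ref{first}) now yields $|\e|\le CK\sqrt{J_0}$. For $n\ge n_*$,
\[
J_{n+1}\le J_n\le\frac{C|\e|}{n\delta^2}(q_n+q_{n+1})\le Cn_*(J_{n-1}-J_{n+1}),
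\]
which again proves Eq.~(\ref{decay}). Summation by parts then gives $\sum_{n\le N}(1+n/n_*)^8q_n\le CJ_0$.

Here the bound $H_n\le1$ is too weak. Since $|\partial_\tau P_\tau|\le4|\e|$, we have $|\av{z^j}_\tau-y_j|\le4j|\e|$. Therefore
\[
H_n\le\sum_{j\ge1,\ |j-n|\le2}|y_j|+Cn|\e|+\mathbf 1_{n\le2}.
\]
The Cauchy-Schwarz inequality and Eq.~(\ref{near}) bound the three resulting sums:
\[
\sum_{n\le N}n^2|G_n|H_n\le C\sqrt{J_0}\Big(\frac{n_*\sqrt\Lambda}{\delta}+|\e|n_*^3+1\Big).
\]
The last term of Eq.~(\ref{err}) is at most $CK|\e|^{10}\sqrt{J_0}$. Using $|\e|/\delta\le K$ and the bounds on $n_*$ and $|\e|$ above, we obtain
\[
|\Lambda-J_0|\le C|\e|^{1/2}\big(K^2\sqrt{\Lambda J_0}+K^4J_0\big).
\]
For small $\eta$ this first shows that $\Lambda/J_0$ is bounded, and then gives Eq.~(\ref{main}). Theorem 1 is proved.

\section{Higher orders at fixed energy}

At a fixed energy one can go to any order. Let $t=1/(1-x)$ and $r=-xt$. Then $P_1(z)=r+t^2z/(1-rz)$, and
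\begin{equation}\label{exact}
y_n=r^n+\sum_{l\ge1}S_{nl}\mu_l,\qquad \Gamma=-\log t-\sum_{n\ge1}\frac{r^n\mu_n}{n},\qquad
S_{nl}=\sum_{j\ge1}\binom nj\binom{l-1}{j-1}t^{2j}r^{n+l-2j}.
\end{equation}
Such Fourier equations underlie the formal expansion of Ref.~\cite{culver}. What we add is a remainder estimate, valid also where its coefficients diverge.

Define $\tilde y_n$ and $\Gamma_N$ by Eq.~(\ref{exact}) with $\mu_n$ replaced by $\tilde\mu_n$. Here $\tilde\mu_n=a_n\tilde y_n$ for $n\le N$, and $\tilde\mu_n=0$ otherwise. This is a system of $N$ linear equations.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $k$ with $a_1\ne1$. Let $Q$ be the least $n\ge1$ with $a_n=1$, or $Q=\infty$ if there is none. For every $N\ge1$, as $\lambda\to0$,}
\begin{equation}
\Lambda=\re\Gamma_N+O\big(|\lambda|^{\,2N+2-\lfloor N/Q\rfloor-\lfloor(N+1)/Q\rfloor}\big).
\end{equation}

To prove this, call the multiples of $Q$ resonant. Since $Q\ge2$, no two are adjacent. For fixed $n$ we have $S_{nl}=O(|x|^{|n-l|})$, with geometrically summable tails, and $S_{nn}=1+2nx+O(x^2)$. So $1-a_nS_{nn}$ is of order $|x|^{\kappa_n}$, where $\kappa_n=1$ for resonant $n$ and $\kappa_n=0$ otherwise.

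Solve the $n$th truncated equation for $\tilde\mu_n$. Measure the resonant components in units of $1$ and the others in units of $|x|^{1/2}$. The resulting map is a contraction in the maximum norm, so $\tilde\mu_n$ exists and is bounded. Both $\mu_n$ and $\tilde\mu_n$, with $\mu_0=\tilde\mu_0=1$, then satisfy
\[
\mu_n=O\Big(\sum_{l\ge0,\ l\ne n}|x|^{|n-l|-\kappa_n}|\mu_l|\Big).
\]

Let $e_n=n-\lfloor n/Q\rfloor$, so that $e_l+|n-l|-\kappa_n\ge e_n$ for $l\ne n$. Suppose $\mu_n=O(|x|^{\min(e_n,j)})$ for every $n$, as is true for $j=0$. The last display raises $j$ to $j+1$ for the nonresonant indices. It then does so for the resonant ones, whose neighbors are nonresonant. By induction, $\mu_n$ and $\tilde\mu_n$ are $O(|x|^{e_n})$.

Now evaluate $\sum_{n\le N}\tilde\mu_ny_n/n=\sum_{n\le N}\tilde y_n\mu_n/n$ with the symmetry $S_{nl}/n=S_{ln}/l$. The result is
\[
\Gamma-\Gamma_N=-\sum_{n>N}\mu_n\tilde y_n/n .
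\]
For $n>N$ we have $\tilde y_n=O(|x|^{e_N+n-N})$, again with summable tails, and $\mu_n=O(|x|^{e_{N+1}})$. The difference is therefore $O(|x|^{e_N+e_{N+1}+1})$, as claimed.

For example, put $\Delta_1=(1-x)^2/a_1-1$ and $\Delta_2=(1-x)^4/a_2-1-2x^2$. Then
\begin{equation}\label{G2}
\Gamma_2=\log(1-x)-\frac{x^2}{\Delta_1}-\frac{x^4}{2}\,\frac{(1+2/\Delta_1)^2}{\Delta_2-2x^2/\Delta_1}.
\end{equation}
For $Q\ge3$, with $g_n=1/Z_n$, its expansion is
\begin{align}
\Gamma_2={}&-x-\frac{g_1}{2}x^2-\frac{3g_1^2-1}{6}x^3-\frac{g_1(2g_1^2-2+g_1g_2)}{4}x^4\nonumber\\
&-\Big[\frac15+\frac{g_1^4-2g_1^2+g_1g_2(g_1^2-1)+g_1^2g_2^2}{2}\Big]x^5+\cdots . \label{series}
\end{align}
The real part of the first line is the result of Ref.~\cite{sep}. For $Q\ge4$ the second line is the next term of $\Gamma$. For $Q=2$, where the fourth-order coefficient diverges, Eq.~(\ref{G2}) stays finite. Then $g_1$ is real, and $\Lambda=g_1\e^2/2+O(\e^4)$.

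The same induction applies to Eq.~(\ref{rec}) when $|a_1|<1$. For $Q\ge3$ it gives $m_3=O(\e^2)$, and hence
\[
\Omega=-x-\tfrac12g_1x^2-\tfrac12g_1^2x^3-\tfrac14g_1^2(2g_1+g_2)x^4+O(x^5).
\]
Thus $(1+\e^2)\Omega$ differs from the first line of Eq.~(\ref{series}) by the imaginary term $5x^3/6$ and by $O(x^5)$. The single expression
\begin{equation}
\gamma\simeq(1+\e^2)\,\frac{\re\Omega}{\av s}
\end{equation}
is therefore exact through fourth order at these energies. By Theorem 1 it also remains accurate where the expansion breaks down.

\section{Band edges and anomalous energies}

\subsection{Band edges}

Suppose that, for some $1<\alpha\le2$ and $b>0$,
\begin{equation}\label{Zexp}
Z(\theta)=i\theta\av s-\tfrac b2(2i\theta)^\alpha+o(|\theta|^\alpha)\qquad(\theta\to0).
\end{equation}
If the spacing has finite variance $\sigma^2$, this holds with $\alpha=2$ and $b=\sigma^2/2$. Put
\[
\nu=\frac1{\alpha+1},\qquad h=\big[b\,(4/\av s)^\alpha|\e|^{\alpha-1}\big]^\nu .
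\]
Let $F$ be the decaying solution of
\begin{equation}\label{ode}
F''(v)=\big(X+e^{i\pi(\alpha+1)/2}v^{\alpha-1}\big)F(v),\qquad v>0,
\end{equation}
and define $\Phi_\alpha(X)=\im[F'(0)/F(0)]$. Equations of this type arise in Kotani's treatment of L\'evy-noise potentials in the continuum \cite{kotani}.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $k_0$ be a gap point, and let $k=k_0+\theta$ with $\theta=-\e(2+Xh^2/2)/\av s$. As $\e\to0$ with $X$ tending to a finite limit,}
\begin{equation}
\Lambda/(|\e|h)\to\Phi_\alpha(X).
\end{equation}

Here $\delta$ is of order $|\e|$, so Theorem 1 lets us replace $\Lambda$ by $J_0$. By complex conjugation we may take $\e<0<\theta$. For $F_n=(-1)^nm_n$, Eq.~(\ref{rec}) becomes
\[
\frac{F_{n+1}-2F_n+F_{n-1}}{h^2}=V_nF_n,\qquad V_n=X+e^{i\pi(\alpha+1)/2}(nh)^{\alpha-1}+o(1),
\]
uniformly for bounded $nh$. Let $\omega=(F_1-F_0)/h$. Equation (\ref{flux}) gives, for every fixed $v_0$,
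\[
\frac{J_0}{|\e|h}=\im\omega\ \ge\ h\sum_{nh\le v_0}|\im V_n|\,|F_n|^2 .
\]

We now use Weyl's disk argument. Write $F_n=F_n^{(0)}+\omega F_n^{(1)}$, where the two solutions have initial values $(1,1)$ and $(0,h)$. On bounded intervals they converge to the fundamental solutions of Eq.~(\ref{ode}). The right side of the inequality grows quadratically in $\omega$, so $\omega$ stays bounded. Each limit point gives a solution with $F(0)=1$, $F'(0)=\omega$ and $\int_0^\infty v^{\alpha-1}|F|^2dv<\infty$. By the Liouville-Green approximation \cite{olver}, all solutions other than the multiples of the decaying one grow exponentially. This fixes $\omega$ and proves the theorem.

At $X=0$ the decaying solution is the Bessel function $\sqrt v\,K_\nu\big(2\nu e^{-i\pi(3-\alpha)/4}v^{1/(2\nu)}\big)$. Its expansion at the origin gives
\begin{equation}\label{phi0}
\Phi_\alpha(0)=\nu^{2\nu}\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\,\sin\frac{\pi(3-\alpha)}{2(\alpha+1)},
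\end{equation}
where $\Gamma(\cdot)$ is Euler's function.

At an interior gap point $\e$ is proportional to $\lambda$, so $\gamma\propto|\lambda|^{2\alpha/(\alpha+1)}$. At the upper band edge, for $\lambda U<0$, we have $\theta=k$ and $\e^2\simeq|\lambda U|\av s/4$. The theorem then reads
\begin{equation}\label{edge}
\gamma\simeq\frac1\ell\,\Phi_\alpha\big(\ell^2(E_c-E)\big),\qquad
\frac1\ell=\frac{(b|\lambda U|^\alpha)^{\nu}}{\av s},\qquad E_c=2+\frac{\lambda U}{\av s}.
\end{equation}
The lower edge for $\lambda U>0$ follows by symmetry. For finite variance, Eq.~(\ref{phi0}) gives $\gamma(E_c)\simeq0.2893\,(\lambda^2U^2\sigma^2/\av s^3)^{1/3}$. This is the law of Ref.~\cite{dg} with the appropriate noise strength.

\subsection{Anomalous energies}

If $k$ approaches a point with $|a_1|<1$ and $a_2\ne1$, the $m_n$ stay bounded by Eqs.~(\ref{mdecay}) and (\ref{size}). Then $m_2\to0$ as $\e\to0$, and the second-order formula $\Lambda\simeq\frac12\e^2\re(1/Z_1)$ holds.

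Now let $k_0$ satisfy $|a(k_0)|<1$ and $a(2k_0)=1$. The phase $e^{-2ik_0s}$ takes the two values $\pm1$. The ratio of their probabilities is $g=1/Z(k_0)$, and the second-order value is $g\e^2/2$. Put $k=k_0+\theta$. If the variance $\sigma^2$ is finite, define
\[
Y=\frac{\theta\av s+\e}{g\e^2},\qquad B=1+\frac{2\sigma^2}{g\av s^2},\qquad \rho=B-\sqrt{B^2-1},
\]
\begin{equation}
I_j=\int_0^\rho\frac{v^{j-1/2}}{\sqrt{1-2Bv+v^2}}\Big(\frac{1-v/\rho}{1-\rho v}\Big)^{iY/\sqrt{B^2-1}}dv .
\end{equation}

\noindent\textbf{Theorem 4.} \emph{Let $\e\to0$ and $\theta\to0$. If $\sigma^2<\infty$ and $Y$ has a finite limit, then}
\begin{equation}\label{kwshape}
\frac{\Lambda}{g\e^2/2}\to1-\re\frac{I_1}{I_0},
\end{equation}
\emph{which is less than $1$ at $Y=0$. If $\sigma^2<\infty$ and $|Y|\to\infty$, the limit is $1$. If $\av{s^2}=\infty$, the limit is $1$ however $\e$ and $\theta$ tend to zero.}
\medskip

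The $m_n$ are again uniformly bounded. For odd $n$ we have $Z_n\to1/g$, so
\[
m_n=\tfrac12 i\e ng\,[1+o(1)](m_{n-1}+m_{n+1}).
\]
For even $n$ we have $Z_n=Z(n\theta)$. Eliminate the odd terms and put $u_j=(-1)^jm_{2j}$. Then $\Lambda=\frac12g\e^2[1-\re u_1+o(1)]$, and
\begin{equation}\label{even}
\frac{Z(2j\theta)/j+2i\e}{g\e^2}\,u_j=(j-\tfrac12)u_{j-1}-2ju_j+(j+\tfrac12)u_{j+1}+o(1).
\end{equation}

For finite variance and finite $Y$, Eq.~(\ref{Zexp}) shows that every limit point satisfies
\[
(j-\tfrac12)u_{j-1}-2(Bj+iY)u_j+(j+\tfrac12)u_{j+1}=0,\qquad u_0=1 .
\]
A bounded solution obeys $\sup_{j\ge1}|u_j|\le B^{-1}\sup_{j\ge0}|u_j|$. Since $B>1$, it is determined by $u_0$. The bounded sequence $I_j$ solves the same recurrence. To see this, multiply its integrand by $1-2Bv+v^2$, differentiate, and integrate from $0$ to $\rho$. The $I_j$ do not all vanish, so $I_0\ne0$ and $u_1\to I_1/I_0$. At $Y=0$ both integrals are positive.

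In the other cases we claim that $|Z(2\theta)+2i\e|/\e^2\to\infty$. Equation (\ref{even}) then gives $u_1\to0$. If the claim failed, then along some sequence
\begin{equation}\label{contra}
\re Z(2\theta)=O(\e^2),\qquad |Z(2\theta)|\sim2|\e| .
\end{equation}
For finite variance, Eq.~(\ref{A}) would give $\theta=O(\e)$, and Eq.~(\ref{Zexp}) would then make $Y$ bounded.

For infinite variance, let
\[
W(\theta)=\av{|1-e^{-2i\theta s}|^2}=|1-a|^2+(1-|a|^2).
\]
Fatou's lemma gives $W/\theta^2\to\infty$. For every cutoff $R$,
\[
|1-a|\le2|\theta|R+\sqrt{W\,\mathrm{Prob}(s>R)} .
\]
Hence $|1-a|^2=o(W)$, which means $|Z|^2=o(\re Z)$. This contradicts Eq.~(\ref{contra}) and completes the proof.

The anomaly is centered at $E=2\cos k_0+\lambda U/\av s$, away from the energy where the fourth-order term diverges. To reach it one needs a detuning $\theta$ of order $\e$. The random spacings convert this detuning into phase noise. For finite variance the noise is comparable to the backscattering, and Eq.~(\ref{kwshape}) has the form predicted for short-range correlations in Ref.~\cite{thi}. That work also noted that positive correlations weaken the anomaly. For infinite variance the phase noise dominates and removes it.

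\section{Application to specific distributions}

\subsection{Binary distribution}

Take $s=3$ or $6$ with equal probability, one of the examples of Ref.~\cite{sep}. Then $s_0=d=3$, so $E=\pm1$ are gap points. The fourth-order expansion fails near them, while Theorems 1 and 3 apply. The anomalies lie near $k_0=\pi/6$, $\pi/2$ and $5\pi/6$, with $g=1$ and $B=11/9$.

\subsection{Exponential distribution}

For $p(s)\propto e^{-\mu s}$ the site potentials are independent. At the band center $g=\sigma^2/\av s^2=e^{-\mu}$, so $B=3$. At $Y=0$, the expansion $I_1/I_0=\frac\rho2(1+\rho^2/8+\cdots)$ gives the value $0.914$ in Eq.~(\ref{kwshape}). This is the known band-center factor of the Anderson model \cite{dg}.

\subsection{Power-law distribution}

For the L\'evy glass, $p(s)=s^{-1-\alpha}/\zeta(1+\alpha)$ and $s_0=d=1$. There are no transparent points. The only anomalous point is $k_0=\pi/2$, where $g=1/(2^{1+\alpha}-1)$.

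A band-center anomaly was expected for this distribution in Ref.~\cite{sep}. Theorem 4 shows that it survives at leading order only for $\alpha>2$. Consequently, the second-order formula for $\Lambda$ is asymptotically exact, uniformly on compact parts of the open band, if and only if $\alpha\le2$.

For $1<\alpha<2$ the expansion of the polylogarithm gives Eq.~(\ref{Zexp}) with $b=\Gamma(-\alpha)/\zeta(1+\alpha)$. So Eq.~(\ref{edge}) applies, and $\gamma(E_c)\propto|\lambda|^{\alpha/(\alpha+1)}$.

In the same range we can find what remains of the anomaly. The argument that gave $u_1\to0$ also gives $u_2\to0$. Thus Eq.~(\ref{even}) yields
\[
u_1=\frac{g\e^2[1+o(1)]}{2[Z(2\theta)+2i\e]} .
\]
Take $\theta\av s+\e=O(|\e|^\alpha)$. Then $Z_1=1/g+O(\e)$, and the error in Theorem 1 is $O(\e)$. Hence $\Lambda=\frac12g\e^2[1-\re u_1+O(\e)]$. By Eq.~(\ref{Zexp}), this is a Lorentzian dip in $\gamma$. Its width is of order $|\lambda|^\alpha$, and its relative depth is asymptotically
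\begin{equation}
\frac{g\,\av s^\alpha}{4^\alpha\, b\,|\cos(\pi\alpha/2)|}\,\Big|\frac{\lambda U}{2}\Big|^{2-\alpha}.
\end{equation}

For $\alpha\le1$, Eq.~(\ref{gam}) gives $\gamma=0$, as argued in Refs.~\cite{zakeri,sep}. The transmission probability $|\phi|^{-2}$ still decays. Its logarithm is almost surely asymptotic to $-2\Lambda$ times the number of impurities crossed. Theorem 1 supplies the coefficient $\Lambda>0$ in this anomalous localization \cite{falceto}.

\section{Summary and conclusion}

We have shown that the continued fraction (\ref{cf}) gives the Lyapunov exponent of the alloy with vanishing relative error at weak disorder, for any distribution of spacings. It contains the known fourth-order result and remains valid through anomalies, gaps and displaced band edges. At each fixed energy with $a_1\ne1$ we also obtained the expansion to all orders. For a L\'evy glass, the value $\alpha=2$ marks two changes. Below it the Kappus-Wegner anomaly vanishes as $|\lambda|^{2-\alpha}$, and the band-edge exponent $2/3$ is replaced by $\alpha/(\alpha+1)$, as long as $\alpha>1$.

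The uniform estimate does not cover energies with $|E|\ge2$. It also leaves out shrinking neighborhoods of the transparent points and the narrow windows at the unperturbed gap points described after Theorem 1. The exponents in its error bound are not claimed to be optimal.

\end{document}
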